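# A short proof of double robustness and efficiency for regression-adjusted imputation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Han state that regression-adjusted imputation estimators of the average treatment effect are doubly robust (their Theorem 3.1) and semiparametrically efficient (their Theorem 3.2). We treat both results with one algebraic identity and one second-moment calculation. The only limit theorems needed are the law of large numbers and the central limit theorem for i.i.d. variables.

We prove Theorem 3.2 in full, with one assumption removed and a stronger conclusion. We also prove the density-model half of Theorem 3.1 as stated. Its outcome-model half is false as stated: we give a counterexample and prove that half under an additional condition that is necessary and sufficient.

## 1. Setting

We observe $(X_i,D_i,Y_i)$, $i\le n$, where $X_i\in\mathbb R^d$, $D_i\in\{0,1\}$ and $Y_i=Y_i(D_i)$. Put
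$$
e(x)=P(D=1\mid X=x),\qquad \mu_a(x)=E[Y\mid X=x,D=a],\qquad \tau=E[Y(1)-Y(0)],
$$
$$
s_i=2D_i-1,\qquad p_i=D_i\,e(X_i)+(1-D_i)(1-e(X_i)).
$$
Let $\hat\mu=(\hat\mu_0,\hat\mu_1)$ estimate $\mu=(\mu_0,\mu_1)$. Let $w_{ij}\in\mathbb R$ be the weight given to unit $j$ in imputing the missing outcome of unit $i$, with $w_{ij}=0$ when $D_i=D_j$. The estimator of Lin and Han [LH] is
$$
\hat\tau=\frac1n\sum_i s_i\Big[Y_i-\sum_j w_{ij}\big\{Y_j+\hat\mu_{D_j}(X_i)-\hat\mu_{D_j}(X_j)\big\}\Big].\tag{1}
$$

For an array $v=(v_1,\dots,v_n)$, write $\mathbb P_nv=n^{-1}\sum_i v_i$ and $\|v\|_n=(\mathbb P_nv^2)^{1/2}$. Operations on arrays are coordinatewise. Define
$$
R_i=\sum_jw_{ij},\qquad K_i=\sum_jw_{ji},\qquad \delta_i=1+K_i-\frac1{p_i},\qquad M_{\ell,i}=\sum_j|w_{ij}|\,\|X_j-X_i\|^\ell .
$$
For a pair of functions $m=(m_0,m_1)$, define the augmented inverse probability weighted (AIPW) score and its estimate by
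$$
\begin{aligned}
\phi_i^m&=m_1(X_i)-m_0(X_i)+s_i\{Y_i-m_{D_i}(X_i)\}/p_i,\\
\hat\phi_i&=\hat\mu_1(X_i)-\hat\mu_0(X_i)+s_i(1+K_i)\{Y_i-\hat\mu_{D_i}(X_i)\}.
\end{aligned}
$$
Hahn's efficiency bound [H] is $\sigma^2=E(\phi_1^\mu-\tau)^2$. The variance estimator of [LH] is $\hat\sigma^2=\|\hat\phi-\hat\tau\|_n^2$.

For a pair $f=(f_0,f_1)$, let $\|f\|_\infty$ be the larger of the two sup norms. Let $[f]_\ell$ be the largest sup norm of a partial derivative of order $\ell$ of $f_0$ or $f_1$. Let $\mathcal F$ be the $\sigma$-field generated by $(X_i,D_i)_{i\le n}$ and any auxiliary randomness independent of the data.

The following are Assumptions 3.1–3.6 of [LH], in order.

* **(A1)** The observations are i.i.d., and $D$ is independent of $(Y(0),Y(1))$ given $X$. For constants $\eta>0$ and $C<\infty$, almost surely $\eta<e(X)<1-\eta$ and $E[\{Y(a)-\mu_a(X)\}^2\mid X]\le C$. Also $E\mu_a(X)^2<\infty$.
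* **(A2)** Relabelling the observations relabels the weights accordingly, and $E(R_1-1)^2\to0$.
* **(A3)** *Density model.* $E\delta_1^2\to0$, and $\|\hat\mu-\bar\mu\|_\infty=o_P(1)$ for a deterministic pair $\bar\mu$ with $E\bar\mu_a(X)^2<\infty$.
* **(A4)** *Outcome model.* $\|\hat\mu-\mu\|_\infty=o_P(1)$, the weights are $\mathcal F$-measurable, and $E|K_1|=O(1)$.
* **(A5)** Given $X$, the errors $Y(a)-\mu_a(X)$ have variances bounded away from zero and bounded absolute moments of some order $2+\kappa>2$.
* **(A6)** $E(R_1-1)^2=o(1/n)$. For an integer $k\ge1$ and constants $\gamma_1,\dots,\gamma_{k-1}$, with $\gamma_k:=0$,
$$
[\mu]_k<\infty,\qquad [\hat\mu]_k=O_P(1),\qquad [\hat\mu-\mu]_\ell=O_P(n^{-\gamma_\ell})\quad(1\le\ell<k),
$$
$$
EM_{\ell,1}=o(n^{-1/2+\gamma_\ell})\quad(1\le\ell\le k).
$$

We read the sup norms as they are used in [LH]. They bound values at every point of the support of $X$. The order-$k$ bounds also hold along segments joining such points, as the Taylor expansion in [LH, Lemma A.3] requires.

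## 2. Previous results and what is new

### Previous results

Abadie and Imbens [AI1, AI2] developed the limit theory of matching and bias-corrected matching with a fixed number of neighbours. Lin, Ding and Han [LDH] observed that bias-corrected matching has an AIPW form, and proved efficiency when the number of neighbours diverges. For general weights, [LH] state:

* **Theorem 3.1.** Under (A1), (A2), and either (A3) or (A4), $\hat\tau\to_P\tau$.
* **Theorem 3.2.** Under (A1)–(A6), $\sqrt n(\hat\tau-\tau)\Rightarrow N(0,\sigma^2)$ and $\hat\sigma^2\to_P\sigma^2$.

Their proof of normality follows [AI1, LDH]. It proves a conditional Lindeberg–Feller theorem for a randomly weighted sum, finds the limit of the random conditional variance, and combines two normal limits by an asymptotic independence argument. The martingale approach to matching [AI3] avoids the last step, but still needs a triangular-array limit theorem and convergence of conditional variances.

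### The result proved here

**Theorem.** *Assume (A1) and (A2).*

**(a)** *Under (A3), $\hat\tau\to_P\tau$.*

**(b)** *Under (A4), $\hat\tau\to_P\tau$ provided that*
$$
\max_i|K_i|=o_P(n).\tag{$*$}
$$

**(c)** *Under (A3), (A4) and (A6),*
$$
\hat\tau=\mathbb P_n\phi^\mu+o_P(n^{-1/2}).\tag{2}
$$
*Moreover, $\sqrt n(\hat\tau-\tau)\Rightarrow N(0,\sigma^2)$ and $\hat\sigma^2\to_P\sigma^2$.*

The main contribution is the proof, which needs no limit theorem for randomly weighted sums. It also improves the statements in two ways.

1. Part (c) contains Theorem 3.2. It drops (A5) entirely and adds the asymptotically linear expansion (2). If $\sigma=0$, the limit is the point mass at zero.
2. Parts (a) and (b) give a correct form of Theorem 3.1. Condition $(*)$ is absent from [LH], and Section 4 shows that it can be neither removed nor weakened.

### Credit for ideas

The AIPW score is due to Robins, Rotnitzky and Zhao [RRZ]. Collecting residuals by column sums, and bounding the bias by Taylor's theorem, come from [AI1, AI2, LDH, LH]. Replacing outcome-free weights by their mean-square limit through a conditional variance bound is an idea I know from work on balancing weights, notably Hirshberg and Wager [HW]. No result from these papers is used below.

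## 3. Proof of the theorem

We use Markov's inequality in two routine ways.

* By (A2), the laws of $R_i$, $K_i$, $\delta_i$ and $M_{\ell,i}$ do not depend on $i$. A moment bound for unit 1 therefore gives the same bound in probability for the sample average. For example, $E\delta_1^2\to0$ gives $\|\delta\|_n=o_P(1)$.
* If $Z_n\ge0$ and $E[Z_n\mid\mathcal F]=o_P(1)$, then $Z_n=o_P(1)$. Indeed, $P(Z_n>t)\le E\min\{1,E[Z_n\mid\mathcal F]/t\}\to0$.

### Step 1. The identity

Take $m=\bar\mu$ for (a), and $m=\mu$ for (b) and (c). Put
$$
g=\hat\mu-m,\qquad r_i=Y_i-m_{D_i}(X_i).
$$
In every case $\|g\|_\infty=o_P(1)$, and the pairs $(r_i,\phi_i^m)$ are i.i.d. and square integrable.

The expression in braces in (1) equals $r_j+m_{D_j}(X_i)+g_{D_j}(X_i)-g_{D_j}(X_j)$. Also
$$
s_iY_i=s_ir_i+m_1(X_i)-m_0(X_i)+s_im_{1-D_i}(X_i).
$$
Substitute both into (1). Since $-s_iw_{ij}=s_jw_{ij}$, the total coefficient of $r_j$ in $n\hat\tau$ is $s_j(1+K_j)=s_j/p_j+s_j\delta_j$. Hence
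$$
\boxed{\ \hat\tau=\mathbb P_n\phi^m+T+A+B\ }\tag{3}
$$
where
$$
T=\frac1n\sum_is_i\delta_ir_i,\qquad A=\frac1n\sum_is_i(1-R_i)\,m_{1-D_i}(X_i),
$$
$$
B=\frac1n\sum_{i,j}s_iw_{ij}\{g_{D_j}(X_j)-g_{D_j}(X_i)\}.
$$

### Step 2. Reduction to $T$, and part (a)

We have $E[s_ir_i/p_i\mid X_i]=(\mu_1-m_1)(X_i)-(\mu_0-m_0)(X_i)$. Thus $E\phi_i^m=E[\mu_1(X)-\mu_0(X)]=\tau$, and $\mathbb P_n\phi^m\to_P\tau$ by the law of large numbers.

By Cauchy–Schwarz, square integrability of $m$, and (A2),
$$
|A|\le\|1-R\|_n\cdot O_P(1)=o_P(1).\tag{4}
$$
In $B$, sum the first term over $i$ and the second over $j$ before taking absolute values. This gives
$$
|B|\le\|g\|_\infty\,\mathbb P_n(|K|+|R|)=o_P(1).
$$
Here $E|R_1|=O(1)$ by (A2). The bound $E|K_1|=O(1)$ is part of (A4), and it also follows from (A3) because $|K_i-\delta_i|\le1/\eta$. In every case, therefore,
$$
\hat\tau=\tau+T+o_P(1).\tag{5}
$$
Under (A3), $|T|\le\|\delta\|_n\|r\|_n=o_P(1)$. This proves (a).

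### Step 3. The second moment, and part (b)

From now on (A4) holds and $m=\mu$. Given $\mathcal F$, the numbers $s_i\delta_i$ are fixed, while the $r_i$ are independent and centred, with variances at most $C$. The cross terms in $T^2$ thus have conditional mean zero, and
$$
\boxed{\ E[nT^2\mid\mathcal F]=E\big[\|\delta r\|_n^2\mid\mathcal F\big]\le C\|\delta\|_n^2.\ }\tag{6}
$$
Since $|\delta_i|\le|K_i|+1/\eta$, condition $(*)$ gives
$$
\frac{\|\delta\|_n^2}{n}\le\frac{\max_i|\delta_i|}{n}\;\mathbb P_n|\delta|=o_P(1)\,O_P(1).
$$
So $T=o_P(1)$ by (6), and (5) proves (b).

### Step 4. Part (c)

Now $\|\delta\|_n=o_P(1)$ by (A3), so (6) gives both
$$
\sqrt n\,T=o_P(1)\qquad\text{and}\qquad\|\delta r\|_n=o_P(1).\tag{7}
$$
By the inequality in (4) and by (A6), $\sqrt n\,A=o_P(1)$.

For $x,y$ in the support of $X$, Taylor's theorem at $x$ with remainder of order $k$ gives
$$
|g_a(y)-g_a(x)|\le c\sum_{\ell=1}^k[g]_\ell\,\|y-x\|^\ell,
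$$
where $c$ depends only on $d$ and $k$. By (A6), $[g]_\ell=O_P(n^{-\gamma_\ell})$ for $1\le\ell\le k$. For $\ell=k$ this is just $[g]_k\le[\hat\mu]_k+[\mu]_k=O_P(1)$. Hence
$$
|B|\le c\sum_{\ell=1}^k[g]_\ell\,\mathbb P_nM_\ell=\sum_{\ell=1}^kO_P(n^{-\gamma_\ell})\,o_P(n^{-1/2+\gamma_\ell})=o_P(n^{-1/2}).
$$
All three remainders in (3) are $o_P(n^{-1/2})$, which proves (2). The $\phi_i^\mu$ are i.i.d. with mean $\tau$ and variance $\sigma^2$, so the classical central limit theorem gives $\sqrt n(\hat\tau-\tau)\Rightarrow N(0,\sigma^2)$.

For the variance estimator, subtract the two scores:
$$
\hat\phi_i-\phi_i^\mu=s_i\delta_ir_i+g_1(X_i)-g_0(X_i)-s_i(1/p_i+\delta_i)\,g_{D_i}(X_i).
$$
The triangle inequality for $\|\cdot\|_n$ and (7) give
$$
\big|\hat\sigma-\|\phi^\mu-\tau\|_n\big|\le\|\delta r\|_n+\|g\|_\infty\big(2+1/\eta+\|\delta\|_n\big)+|\hat\tau-\tau|=o_P(1).
$$
Finally, $\|\phi^\mu-\tau\|_n^2\to_P\sigma^2$ by the law of large numbers. Thus $\hat\sigma^2\to_P\sigma^2$. $\qquad\blacksquare$

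## 4. Condition $(*)$ is necessary

This section is not needed for the proof above. It explains why (b) must differ from the statement in [LH].

**Proposition.** *Fix a law of $(X,D)$ satisfying overlap, and an $\mathcal F$-measurable weighting rule satisfying (A2) and $E|K_1|=O(1)$. Then $\hat\tau$ is consistent for every outcome law and regression estimator allowed by (A1) and (A4) if and only if $(*)$ holds.*

*Proof.* Sufficiency is part (b). For necessity, let $Y(0)=Y(1)$ be standard normal and independent of $(X,D)$, and take $\hat\mu=\mu=0$. Then (A1) and (A4) hold, $\tau=0$, and $\hat\tau=n^{-1}\sum_is_i(1+K_i)Y_i$. Therefore
$$
\hat\tau\mid\mathcal F\sim N(0,V_n),\qquad V_n=n^{-2}\sum_i(1+K_i)^2.\tag{8}
$$
For $t>0$ and $G$ standard normal,
$$
P(|\hat\tau|>t)\ge P(|G|>1)\,P(V_n>t^2).
$$
So consistency forces $V_n\to_P0$. Since $\max_i|K_i|/n\le V_n^{1/2}+1/n$, condition $(*)$ follows. $\qquad\blacksquare$

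**Counterexample to the outcome-model half of [LH, Theorem 3.1].** Let $X$ be uniform on $[0,1]$ and let $D$ be an independent fair coin. Take the outcomes and $\hat\mu$ as in the proof just given. Set $w_{ij}=1$ if $j$ has the smallest covariate in the group opposite to $i$, and $w_{ij}=0$ otherwise.

These weights respect relabelling and ignore the outcomes. They satisfy $R_1=1$ unless one group is empty, so
$$
E(R_1-1)^2=2^{1-n},\qquad E|K_1|=ER_1\le1.
$$
Thus (A1), (A2) and (A4) all hold. When the group sizes $n_0,n_1$ are both positive,
$$
V_n=\frac{(n-2)+(1+n_0)^2+(1+n_1)^2}{n^2},
$$
so $V_n\to_P1/2$. By (8), $\hat\tau\Rightarrow N(0,1/2)$, although $\tau=0$.

The gap in [LH] is in Part II of the proof of Theorem 3.1. A weak law is invoked there for the weighted residual sum after checking only that it has mean zero and a bounded first absolute moment.

The repair is mild. It suffices to strengthen "$K_1$ is bounded in $L^1$" to "$K_1$ is uniformly integrable over $n$", because then
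$$
P\big(\max_i|K_i|>tn\big)\le nP(|K_1|>tn)\le t^{-1}E\big[|K_1|\,\mathbf 1\{|K_1|>tn\}\big]\to0 .
$$

## 5. Comparison and scope

| Task | In [LH] | Here |
|---|---|---|
| Algebra | An AIPW lemma and three separate decompositions | Identity (3) |
| Weighted residuals | Conditional Lindeberg–Feller theorem, using (A5) (Lemma A.1) | Bound (6) |
| Limit of the random variance | Lemma A.2 | Not needed |
| Combining two normal limits | Argument cited from [AI1] | Not needed |
| Smoothing bias | Taylor's theorem (Lemma A.3) | The same idea, applied once to $\hat\mu-\mu$ |
| Consistency of $\hat\sigma^2$ | Referred to a proof in [LDH] | Bound (6) and the triangle inequality |

The saving comes from subtracting the true inverse propensity weight before taking any limit. The main term is then an i.i.d. average. The single bound (6) controls the remaining noise for outcome-model consistency, for normality and for variance estimation.

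This note concerns the two main general theorems of [LH]. It does not revisit their cross-fitted variant or their verification of the assumptions for particular smoothers. I had no access to the literature while writing, so the comparison is with the proofs I know, and references other than [LH] are from memory. Statements about [LH] refer to the arXiv text supplied; I could not check whether a later version amends Theorem 3.1.
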